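# An elementary proof of the law of the logarithm for wavelet density estimators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Giné and Nickl found the exact almost sure size of the uniform deviation of a linear wavelet density estimator on the real line. Their proof uses entropy bounds for Vapnik–Červonenkis (VC) classes, Talagrand's inequality and a lower bound of Einmahl and Mason. We give a short, self-contained proof that uses none of these. It also removes the continuity assumptions on the wavelet and the density, and it is uniform in the resolution level.

## 1. Introduction

Let $X_1,X_2,\dots$ be i.i.d. real random variables with law $P$ and bounded density $p$, and put $M=\operatorname{ess\,sup}p$. Let $\phi$ be a bounded, compactly supported Borel function whose integer translates are orthonormal in $L^2(\mathbb R)$. Set
$$
K(y,x)=\sum_{k\in\mathbb Z}\phi(y-k)\phi(x-k),\qquad \sigma(y)=\Big(\sum_{k\in\mathbb Z}\phi(y-k)^2\Big)^{1/2}.
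$$
The linear wavelet estimator at level $j$ and its normalized deviation are
$$
p_{n,j}(y)=\frac{2^j}{n}\sum_{i=1}^nK(2^jy,2^jX_i),\qquad
T_{n,j}(y)=\sqrt{\frac{n}{2(\log 2)\,j2^j}}\;\frac{|p_{n,j}(y)-Ep_{n,j}(y)|}{\sigma(2^jy)}.
$$
If $\sigma(2^jy)=0$, the numerator vanishes too, and we put $T_{n,j}(y)=0$.

**Theorem 1.** *Let $J_n$ be nonempty finite sets of positive integers such that*
$$
\min_{j\in J_n}\frac{j}{\log\log n}\to\infty,\qquad \max_{j\in J_n}\frac{j2^j}{n}\to0. \tag{1}
$$
*Then, almost surely and uniformly in $j\in J_n$,*
$$
\sup_{y\in\mathbb R}T_{n,j}(y)\longrightarrow\sqrt M \tag{2}
$$
*and*
$$
\sqrt{\frac{n}{2(\log 2)\,j2^j}}\;\sup_{y\in\mathbb R}|p_{n,j}(y)-Ep_{n,j}(y)|\longrightarrow\sqrt M\,\sup_y\sigma(y). \tag{3}
$$

### Previous results

The law of the logarithm of Giné and Nickl [6, Theorem 2] is statement (2) for $J_n=\{j_n\}$, under these additional assumptions:

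- $\phi$ is a father wavelet of bounded $r$-variation for some $r<\infty$. It vanishes outside an interval $(B_1,B_2]$ with integer endpoints and is uniformly continuous on that interval.
- $p$ is uniformly continuous.
- $j_n$ is nondecreasing and $j_{2n}-j_n$ is bounded.

For densities that are only bounded, they prove an upper bound with an unspecified constant [6, Theorem 1].

For convolution kernels, such laws are due to Stute [17] on compact intervals, and to Deheuvels [2] and Giné and Guillou [5] on unbounded sets. For wavelets, Massiani [13] treated compact intervals and Varron [19] treated cubes in $\mathbb R^d$. These two proofs are short, but they invoke the functional limit laws of Deheuvels and Mason [3] and of Mason [12], respectively, which contain the probabilistic work. They also require $\phi$ of bounded variation and $p$ continuous and positive near the compact set.

Later work gives distributional limits under further hypotheses [1, 7]. Portier [16] gives elementary VC bounds for kernel estimators, without the sharp constant. To my knowledge, the proof in [6] is the only previous proof of (2) on the whole line.

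### What is new

The main contribution is the proof, which occupies Sections 2–4. It rests on two observations.

1. Up to integer translation, all the functions $K(y,\cdot)/\sigma(y)$ lie on the unit sphere of one finite-dimensional space. It therefore suffices to prove the law for the translates of a single function.
2. The variances of these translates have a bounded sum. This allows the usual proof of Bernstein's inequality to treat infinitely many translates as if there were $O(2^j)$ of them.

| Step | In [6] | Here |
|---|---|---|
| Supremum over $y$ | VC entropy bounds, a fine grid, and Talagrand's inequality for the oscillations | A finite net on a fixed sphere |
| Unbounded support | A separate upper bound from Talagrand's inequality and a VC moment bound | No separate step |
| Lower bound | Seven conditions verified in order to cite [4, Proposition 2] | Proved directly with Chebyshev's inequality |

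The strongest results we quote are Doob's maximal inequality and Lebesgue's differentiation theorem. The latter is needed only for discontinuous $p$. The introduction of [6] notes that finite-dimensional methods suffice on compact sets, and that otherwise "empirical process methods seem to be required". The proof below shows that they can be avoided.

The statement also improves. All three additional assumptions are removed, the convergence is uniform in $j$, and (3) gives the exact constant without the normalization by $\sigma$. Thus Theorem 1 contains Theorems 1 and 2 of [6]. An appendix, which is not needed for Theorem 1, derives the Donsker theorem and the thresholding theorem of [6] from the same inequality.

### Borrowed ideas

Lemma 2 is a commutative version of the "intrinsic dimension" Bernstein inequalities of Hsu, Kakade and Zhang [9] and Minsker [14]; see also [18, Chapter 7] and [11]. Poissonization is the classical route to the lower bound [3, 4]. We use it in the crude form familiar from balls-and-bins problems [15, Chapter 5], together with Cramér's change of measure. Varron [19] used the periodicity of $K$ on the dyadic lattice for his lower bound. We prove everything we need from these sources.

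### Notation

Write
$$
Pf=\int f\,dP,\qquad S_nf=\sum_{i=1}^n\big(f(X_i)-Pf\big),\qquad g_{jk}(x)=g(2^jx-k).
$$
In Sections 3 and 4, limits and $o(1)$ terms as $n\to\infty$ are uniform in $j\in J_n$.

## 2. Bernstein's inequality for infinitely many functions

**Lemma 2.** *Let $b,v>0$ and $d\ge1$. Let $(f_k)$ be a countable family of measurable functions with $|f_k|\le b$, $Pf_k^2\le v$ and $\sum_kPf_k^2\le dv$. Then, for $t>0$,*
$$
\Pr\Big\{\max_{m\le n}\sup_k|S_mf_k|>t\Big\}\le 2d\exp\Big(-\frac{t^2}{2nv+2bt/3}\Big).
$$

*Proof.* Put
$$
\lambda=\frac{t}{nv+bt/3},\qquad q=\frac{\lambda^2}{2(1-\lambda b/3)},
$$
so that $\lambda b<3$ and $nqv=\lambda t/2$. Since $r!\ge2\cdot3^{r-2}$ for $r\ge2$, the exponential series gives $e^{\pm\lambda f_k}\le1\pm\lambda f_k+qf_k^2$. Using $1+x\le e^x$ and independence, we get $Ee^{\pm\lambda S_nf_k}\le\exp(nqPf_k^2)$. By convexity of $x\mapsto e^{nqx}-1$ on $[0,v]$,
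$$
E\cosh(\lambda S_nf_k)-1\le\frac{Pf_k^2}{v}\,(e^{nqv}-1).
$$
Therefore the nonnegative submartingale
$$
W_m=d+\sum_k\big(\cosh(\lambda S_mf_k)-1\big)
$$
satisfies $EW_n\le de^{nqv}$. Since $d\ge1$, we have $W_m\ge\frac12e^{\lambda|S_mf_k|}$ for every $k$. Doob's inequality bounds the probability by $2de^{nqv-\lambda t}=2de^{-\lambda t/2}$. ∎

Now let $g$ be a Borel function with $\int g^2=1$ and $|g|\le b$, vanishing outside a half-open interval of integer length $N$. At each point at most $N$ of the functions $g_{jk}$, $k\in\mathbb Z$, are nonzero. Hence
$$
Pg_{jk}^2\le M2^{-j},\qquad \sum_kPg_{jk}^2\le Nb^2. \tag{4}
$$
Lemma 2 gives, with $C=2(1+Nb^2/M)$,
$$
\Pr\Big\{\max_{m\le n}\sup_{k\in\mathbb Z}|S_mg_{jk}|>t\Big\}\le C2^j\exp\Big(-\frac{t^2}{2nM2^{-j}+2bt/3}\Big). \tag{5}
$$

## 3. The law for the translates of one function

Define a random seminorm on bounded Borel functions by
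$$
\|g\|_{n,j}=\frac{1}{a_{n,j}}\sup_{k\in\mathbb Z}|S_ng_{jk}|,\qquad a_{n,j}=\sqrt{2n2^{-j}\,j\log2}.
$$

**Proposition 3.** *Assume (1). If $g$ is a bounded, compactly supported Borel function with $\int g^2=1$, then $\|g\|_{n,j}\to\sqrt M$ almost surely, uniformly in $j\in J_n$.*

Let $b$ and $N$ be as in Section 2.

### Proof of the upper bound

Fix $\rho>1$. Call a pair $(i,j)$ *relevant* if $j\in J_n$ for some $n\in(\rho^{i-1},\rho^i]$, and let $m=m(i,j)$ be the largest such $n$. By (1), $a_{m,j}=o(m2^{-j})$. So for large $i$, (5) gives
$$
\Pr\Big\{\max_{n\le m}\sup_k|S_ng_{jk}|>\rho\sqrt M\,a_{m,j}\Big\}\le C2^j\,2^{-(\rho^2-o(1))j}\le C2^{-(\rho-1)j}.
$$
Also by (1), $j/\log i\to\infty$ uniformly over relevant pairs. For fixed $i$, the sum of these bounds over the relevant $j$ is therefore $O(i^{-2})$.

By the Borel–Cantelli lemma, almost surely only finitely many of these events occur. Since $a_{m,j}\le\sqrt\rho\,a_{n,j}$ for $n\in(\rho^{i-1},\rho^i]$,
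$$
\limsup_n\max_{j\in J_n}\|g\|_{n,j}\le\rho^{3/2}\sqrt M\quad\text{a.s.}
$$
Let $\rho\downarrow1$ along a sequence.

### Proof of the lower bound

Fix $0<\theta<1$ and put $t=\theta^3\sqrt M\,a_{n,j}$.

**Step 1: many disjoint translates have a nearly maximal second moment.** Let
$$
I_j=\{k:\ Pg_{jk}^2>\theta^2M2^{-j}\}.
$$
This set is finite by (4). For $k=\lfloor2^jy\rfloor$, the function $2^jg_{jk}^2$ is a probability density, bounded by $b^22^j$ and supported within $O(2^{-j})$ of $y$. Thus $2^jPg_{jk}^2\to p(y)$ at every Lebesgue point $y$ of $p$. Fatou's lemma gives
$$
\liminf_j2^{-j}|I_j|=\liminf_j\int\mathbf 1\{\lfloor2^jy\rfloor\in I_j\}\,dy\ \ge\ \operatorname{Leb}\{p>\theta^2M\}>0.
$$
Split $I_j$ into residue classes modulo $N$, and let $I_j'$ be a largest class. Then $|I_j'|\ge c2^j$ for some $c>0$ and all large $j$. The functions $g_{jk}$, $k\in I_j'$, are supported on disjoint intervals.

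**Step 2: Poissonization.** Let $\nu$ be a Poisson variable with mean $n$, independent of the $X_i$, and put
$$
Z_k=\sum_{i=1}^{\nu}g_{jk}(X_i)-nPg_{jk},\qquad k\in I_j'.
$$
Conditioning on $\nu$ shows that, for bounded $f$,
$$
\log E\exp\Big(\sum_{i=1}^{\nu}f(X_i)-nPf\Big)=nP(e^f-1-f). \tag{6}
$$
Take $f=\sum_{k\in I_j'}\lambda_kg_{jk}$. The supports are disjoint, so the right side of (6) splits into a sum over $k$. Hence the $Z_k$ are independent.

**Step 3: one tail estimate.** We claim that, for all large $n$,
$$
\Pr\{Z_k>t\}\ge2^{-\theta j}\qquad(j\in J_n,\ k\in I_j'). \tag{7}
$$
All estimates in this step are uniform in $j$ and $k$. Put
$$
s=(nPg_{jk}^2)^{1/2},\qquad x=\theta\sqrt{2j\log2},\qquad\lambda=x/s.
$$
The definition of $I_j$ and (1) give $\theta xs>t$, $x\to\infty$ and $\lambda\to0$.

Let $\Lambda(u)=\log Ee^{uZ_k}$. By (6), $\Lambda(0)=\Lambda'(0)=0$, and uniformly for $0\le u\le\lambda$,
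$$
\Lambda''(u)=nP\big(g_{jk}^2e^{ug_{jk}}\big)=(1+o(1))s^2.
$$
Integrating, we find $\Lambda'(\lambda)=(1+o(1))xs$ and $\Lambda(\lambda)=(1+o(1))x^2/2$.

Under the probability measure $dQ=e^{\lambda Z_k-\Lambda(\lambda)}\,d\Pr$, the variable $Z_k$ has mean $\Lambda'(\lambda)$ and variance $\Lambda''(\lambda)$. By Chebyshev's inequality, the event $A=\{|Z_k-\Lambda'(\lambda)|\le2s\}$ has $Q(A)\ge1/2$ for large $n$. On $A$ we have $Z_k=(1+o(1))xs>t$. Hence
$$
\Pr\{Z_k>t\}\ge E_Q\big[e^{\Lambda(\lambda)-\lambda Z_k}\mathbf 1_A\big]\ge\tfrac12e^{-(1+o(1))x^2/2}=2^{-(\theta^2+o(1))j}.
$$
This proves (7), because $\theta^2<\theta$.

**Step 4: back to the sample.** The event $\{\nu=n\}$ is independent of the sample and has probability $e^{-n}n^n/n!\ge1/(e\sqrt n)$. On this event, $Z_k=S_ng_{jk}$. By Steps 1–3, for large $n$,
$$
\Pr\big\{\|g\|_{n,j}\le\theta^3\sqrt M\big\}\le e\sqrt n\,\Pr\{Z_k\le t\text{ for all }k\in I_j'\}\le e\sqrt n\,\exp\big(-c2^{(1-\theta)j}\big).
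$$
By (1), eventually $|J_n|\le n$ and $c2^{(1-\theta)j}\ge3\log n$ for all $j\in J_n$. These probabilities are therefore summable over $n$ and $j\in J_n$. The Borel–Cantelli lemma gives
$$
\liminf_n\min_{j\in J_n}\|g\|_{n,j}\ge\theta^3\sqrt M\quad\text{a.s.}
$$
Let $\theta\uparrow1$ along a sequence. ∎

## 4. Proof of Theorem 1

Choose $R$ so that $\phi(u-l)=0$ whenever $u\in[0,1)$ and $|l|>R$. Let
$$
V=\operatorname{span}\{\phi(\cdot-l):\ l\in\mathbb Z,\ |l|\le R\},
$$
with the $L^2$ norm. By orthonormality, $V$ is a finite-dimensional Euclidean space. Its unit sphere $\Sigma$ is compact and consists of uniformly bounded, compactly supported functions. We claim that
$$
D_{n,j}:=\sup_{g\in\Sigma}\Big|\,\|g\|_{n,j}-\sqrt M\,\Big|\longrightarrow0\quad\text{a.s.} \tag{8}
$$
The quantity $D_{n,j}$ is finite, and $\|h\|_{n,j}\le(\sqrt M+D_{n,j})\|h\|_2$ for all $h\in V$. Fix $0<\varepsilon<1$ and a finite $\varepsilon$-net $G\subset\Sigma$. The triangle inequality gives
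$$
D_{n,j}\le\max_{g\in G}\Big|\,\|g\|_{n,j}-\sqrt M\,\Big|+\varepsilon\big(\sqrt M+D_{n,j}\big).
$$
By Proposition 3, the maximum tends to zero almost surely. So $(1-\varepsilon)D_{n,j}\le\varepsilon\sqrt M+o(1)$, and letting $\varepsilon\downarrow0$ along a sequence proves (8).

For $u\in[0,1)$, the function $K(u,\cdot)$ belongs to $V$ and has norm $\sigma(u)$. The set $U=\{u\in[0,1):\sigma(u)>0\}$ is nonempty, since $\int_0^1\sigma^2=1$. For $u\in U$, put $g^u=K(u,\cdot)/\sigma(u)\in\Sigma$.

Every real $y$ has the form $2^{-j}(u+k)$ with $u\in[0,1)$ and $k\in\mathbb Z$. Then $K(2^jy,2^jx)=K(u,2^jx-k)$ and $\sigma(2^jy)=\sigma(u)$. Points with $u\notin U$ contribute zero, while
$$
\sup_{k\in\mathbb Z}T_{n,j}\big(2^{-j}(u+k)\big)=\|g^u\|_{n,j}\qquad(u\in U).
$$
The left sides of (2) and (3) are therefore
$$
\sup_{u\in U}\|g^u\|_{n,j}\qquad\text{and}\qquad\sup_{u\in U}\sigma(u)\|g^u\|_{n,j}.
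$$
Both limits now follow from (8). ∎

Each of the last two expressions is the supremum of a continuous seminorm over a fixed subset of $V$. That subset can be replaced by a countable dense subset, so both expressions are measurable.

## Appendix. The Donsker theorem and hard thresholding

Inequality (5) also replaces the entropy bounds and Talagrand's inequality in Theorems 4 and 8 of [6]. In this appendix $M$ may be any upper bound for $p$, which is all that (5) requires. The constants $C$ do not depend on $n$ or on the level.

Let $\phi,\psi$ be bounded, compactly supported father and mother wavelets that are $T$-regular in the sense of [6]. This means that $\int x^i\psi(x)\,dx=0$ for $0\le i\le T$, or that $\phi$ has $T$ weak derivatives in some $L^r$. Recall that $\psi_{lk}=\psi(2^l\cdot-k)$, and put
$$
\hat\beta_{lk}=\frac{2^{l/2}}n\sum_{i=1}^n\psi_{lk}(X_i),\qquad\beta_{lk}=E\hat\beta_{lk},\qquad\bar p_j=Ep_{n,j}.
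$$
As in [6], we use the following deterministic facts from wavelet theory; see [8], in particular Corollary 8.1 and Theorem 9.4.

- **(W1)** $\int K(y,x)\,dy=1$, $\int\psi=0$, and $\bar p_j\to p$ in $L^1$.
- **(W2)** $p_{n,l+1}-p_{n,l}=2^{l/2}\sum_k\hat\beta_{lk}\psi_{lk}$.
- **(W3)** If $0<\alpha<T+1$ and $\|p\|_{B^\alpha_{\infty\infty}}\le L$, then $\|\bar p_j-p\|_\infty\le C2^{-j\alpha}$ and $\sup_k|\beta_{lk}|\le C2^{-l(\alpha+1/2)}$, uniformly over such $p$.

The last bound also holds with $\alpha=0$ for bounded $p$, by a change of variables.

Compact support and $\int\psi=0$ give, for summable $(c_k)$,
$$
\Big\|\sum_kc_k\psi_{lk}\Big\|_\infty\le C\sup_k|c_k|,\qquad
\sup_y\Big|\int_{-\infty}^y\sum_kc_k\psi_{lk}\Big|\le C2^{-l}\sup_k|c_k|. \tag{9}
$$
Integrating (5) gives, for bounded compactly supported $g$ and $j\ge1$,
$$
E\sup_k|S_ng_{jk}|\le C\big(\sqrt{nj2^{-j}}+j\big). \tag{10}
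$$
Since $p_{n,j}-\bar p_j=2^jn^{-1}\sum_k(S_n\phi_{jk})\phi_{jk}$, it follows that
$$
E\|p_{n,j}-\bar p_j\|_\infty\le C\big(\sqrt{j2^j/n}+j2^j/n\big). \tag{11}
$$
Let $F$ and $F_n$ be the true and empirical distribution functions, and let $F_{n,j}(y)=\int_{-\infty}^yp_{n,j}$.

**Theorem A** ([6, Theorem 4])**.** *Let $p$ be bounded, with $\alpha=0$, or let $p\in B^\alpha_{\infty\infty}$ with $0<\alpha<T+1$. Suppose that $j=j_n$ satisfies $2^j=O(n/\log n)$ and $\sqrt n\,2^{-j(\alpha+1)}\to0$. Then $\sqrt n(F_{n,j}-F)$ converges in law in $\ell^\infty(\mathbb R)$ to the $P$-Brownian bridge.*

*Proof.* By (W1)–(W3) and (9),
$$
\|EF_{n,j}-F\|_\infty\le C\sum_{l\ge j}2^{-l(\alpha+1)}=o(n^{-1/2}).
$$
The function $\gamma(x)=\int_{-\infty}^0K(y,x)\,dy-\mathbf 1\{x\le0\}$ is bounded, and it has compact support by (W1). A change of variables gives $(F_{n,j}-F_n)(k2^{-j})=n^{-1}\sum_i\gamma_{jk}(X_i)$. Writing $y_j=2^{-j}\lfloor2^jy\rfloor$, we obtain
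$$
\sup_y\big|(F_{n,j}-EF_{n,j})(y)-(F_n-F)(y_j)\big|\le n^{-1}\sup_k|S_n\gamma_{jk}|+2^{-j}\|p_{n,j}-\bar p_j\|_\infty.
$$
By (10) and (11), the right side has mean $O(\sqrt{j2^{-j}/n}+j/n)=o(n^{-1/2})$. The classical Donsker theorem for $F_n$ completes the proof, since $|y-y_j|\le2^{-j}\to0$ and the limit has uniformly continuous paths. ∎

For thresholding, choose $j_0<j_1$ with
$$
2^{j_0}\asymp(n/\log n)^{1/(2T+3)},\qquad n/\log n\le2^{j_1}\le2n/\log n.
$$
Put $\tau_l=\kappa\sqrt{l/n}$ and
$$
p_n^H=p_{n,j_0}+\sum_{l=j_0}^{j_1-1}2^{l/2}\sum_k\hat\beta_{lk}\mathbf 1\{|\hat\beta_{lk}|>\tau_l\}\psi_{lk}.
$$

**Theorem B** (cf. [6, Theorem 8])**.** *Let $0<\alpha<T+1$, and suppose that $\kappa>0$ satisfies*
$$
c(\kappa):=\frac{\kappa^2}{8M+8\kappa\|\psi\|_\infty/(3\sqrt{\log2})}\ge(T+3)\log2.
$$
*Put $r_n=(\log n/n)^{\alpha/(2\alpha+1)}$. Then $E\|p_n^H-p\|_\infty=O(r_n)$, uniformly over densities with $p\le M$ and $\|p\|_{B^\alpha_{\infty\infty}}\le L$. For each such $p$, the process $y\mapsto\sqrt n\int_{-\infty}^y(p_n^H-p)$ converges in law in $\ell^\infty(\mathbb R)$ to the $P$-Brownian bridge.*

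The version in [6] also assumes $E|X_1|^\eta<\infty$ for some $\eta>0$, and requires $c(\kappa)\ge(T+3)(1+1/\eta)\log2$. Lounici and Nickl [10] removed the moment condition for band-limited wavelets, using Talagrand's inequality.

*Proof.* By (11) and (W3), both $E\|p_{n,j_0}-\bar p_{j_0}\|_\infty$ and $\|\bar p_{j_1}-p\|_\infty$ are $O(r_n)$. It remains to bound the error at the levels $j_0\le l<j_1$.

For real $\hat\beta,\beta$, with $\delta=|\hat\beta-\beta|$ and $\tau>0$,
$$
\big|\hat\beta\,\mathbf 1\{|\hat\beta|>\tau\}-\beta\big|\le3\min(|\beta|,\tau)+3\delta\,\mathbf 1\{\delta>\tau/2\}.
$$
Indeed, the left side is always at most $\delta+\tau$, and it equals $|\beta|$ when both $\delta$ and $|\beta|$ are at most $\tau/2$.

Let $\Delta_l=\sup_k|\hat\beta_{lk}-\beta_{lk}|$, so that $\Delta_l\le2^{1+l/2}\|\psi\|_\infty$. By (9) and (W3), the expected error from these levels is at most
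$$
C\sum_{l=j_0}^{j_1-1}\min\Big(2^{-l\alpha},\sqrt{2^l\log n/n}\Big)+C\sum_{l=j_0}^{j_1-1}2^l\Pr\{\Delta_l>\tau_l/2\}.
$$
Splitting the first sum at $2^l=(n/\log n)^{1/(2\alpha+1)}$ gives two geometric sums, each $O(r_n)$.

For the second sum, apply (5) with $g=\psi$ and $t=\frac\kappa2\sqrt{nl2^{-l}}$. Since $l2^l/n\le1/\log2$ for $l<j_1$ and $n\ge3$,
$$
\Pr\{\Delta_l>\tau_l/2\}\le C2^le^{-c(\kappa)l}\le C2^{-(T+2)l}.
$$
The second sum is thus $O(2^{-(T+1)j_0})=O(r_n)$.

Finally, $p_{n,j_1}-p_n^H$ contains only coefficients with $|\hat\beta_{lk}|\le\tau_l$. So (9) gives
$$
\sup_y\Big|\int_{-\infty}^y(p_{n,j_1}-p_n^H)\Big|\le C\sum_{l\ge j_0}2^{-l/2}\tau_l=o(n^{-1/2}).
$$
Theorem A with $j=j_1$ gives the convergence in law. ∎
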